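\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{A counting technique for nonabelian partial difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a regular $(v,k,\lambda,\mu)$-partial difference set with discriminant $\Delta$ in a group $G$, and let $G/N$ be a nontrivial abelian quotient of order coprime to $\Delta$. Extending work of Ott, Nelson and Swartz used representations over local rings to find the size of the intersection of $D$ with each coset of $N$ and with each conjugacy class outside $N$. We prove their theorem with one orbit count and a first-order recurrence of integers. The argument gives more: it applies to every conjugacy class whose elements have order divisible by a prime not dividing $\Delta$, with no reference to a quotient. Their invariance theorem for characters follows in a few lines. We also remove the solvability hypothesis from their congruence on the order of $G$, and we exclude the parameters $(495,190,85,65)$, which they left undecided.
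\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of order $v$. A $k$-subset $D$ of $G$ is a $(v,k,\lambda,\mu)$-\textit{partial difference set} (PDS) if, for $g\neq 1$, the number of pairs $(d,e)\in D\times D$ with $de^{-1}=g$ is $\lambda$ when $g\in D$ and $\mu$ when $g\notin D$. It is \textit{regular} if it is inverse closed and avoids the identity. The Cayley graph of a regular PDS is a strongly regular graph (SRG), with nonprincipal eigenvalues
\[
\theta_1=\tfrac12(\lambda-\mu+\sqrt\Delta),\qquad
\theta_2=\tfrac12(\lambda-\mu-\sqrt\Delta),\qquad
\Delta=(\lambda-\mu)^2+4(k-\mu).
\]
See \cite{ma} for a survey.

Many restrictions on PDSs in nonabelian groups come from the number $\Phi(a)$ of vertices that an automorphism $a$ sends to a neighbor. Benson \cite{benson} found a congruence for $\Phi(a)$ in generalized quadrangles, and De Winter, Kamischke, and Wang \cite{dkw} extended it to SRGs. These congruences were applied to regular groups of automorphisms by Yoshiara \cite{yoshiara} and by Swartz and Tauscheck \cite{st}. Ott \cite{ott} obtained exact values of $\Phi$ for generalized quadrangles of even order, and Nelson and Swartz \cite{ns} carried his method over to PDSs.

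The main result of \cite{ns} is the following. Suppose that $N$ is a proper normal subgroup of $G$ and that $G/N$ is abelian of order coprime to $\sqrt\Delta$. Then there is a $\theta\in\{\theta_1,\theta_2\}$ such that, for all $a\notin N$,
\begin{equation}\label{eq:main}
|a^G\cap D|=\frac{k-\theta}{|C_G(a)|},\qquad
|Na\cap D|=\frac{k-\theta}{|G:N|},\qquad
|N\cap D|=\frac{k-\theta}{|G:N|}+\theta,
\end{equation}
and every nonprincipal linear character of $G/N$ sums to $\theta$ over $D$ \cite[Theorems 3.12, 3.16, 3.17]{ns}. It is deduced there from an invariance theorem, $\xi\chi(D)=\chi(D)$ for suitable linear $\xi$ and irreducible $\chi$ \cite[Theorem 3.8]{ns}. The proof of the latter uses Brauer's splitting field theorem, a localized ring of cyclotomic integers, elementary divisors, and a comparison of eigenspaces in characteristics $0$ and $p$.

The closest later work we know is that of Ishida \cite{ishida}. For an automorphism of prime order $p$, he uses Brauer quotients of $p$-permutation lattices to express its trace on an eigenspace as a rank modulo $p$. When there are no fixed vertices, \cite[Proposition 4.4]{ishida} gives the prime order case of Theorem \ref{thm:phi} below. For \eqref{eq:main}, elements of composite order must be treated as well.

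Our aim is to prove \eqref{eq:main} without any representation theory. Let $p$ be a prime that divides the order of $a$ but not $\sqrt\Delta$, and let $\theta$ be the nonprincipal eigenvalue congruent to $k$ modulo $p$. By counting weighted walks of length $p^m$ from a vertex to its image under $a$, we show that $\Phi(a)\equiv k-\theta\pmod{p^m}$. Since $m$ is arbitrary, $\Phi(a)=k-\theta$. Both \eqref{eq:main} and the invariance theorem then follow by summation. In this way we recover every theorem of \cite[Section 3]{ns}, while assuming none of the results of that paper.

The device of rotating walks is classical. It underlies the necklace proofs of the Fermat and Gauss congruences and their matrix versions (see \cite{steinlein}), and a form of it is used for traces of idempotents in group rings (see \cite{formanek}). Chv\'atal \cite{chvatal} discusses its use, together with a recurrence, for closed walks in SRGs. Walks from a vertex to its image appear in \cite[Remark 4.3]{ishida}. Remark \ref{rem:projective} describes the fact from modular representation theory that suggested our statement.

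Section \ref{sect:prelims} fixes notation. In Section \ref{sect:count}, Subsections \ref{subsec:any} and \ref{subsec:prime} determine $\Phi(a)$, Subsection \ref{subsec:normal} deduces the theorems of Nelson and Swartz, and Subsection \ref{subsec:apps} contains two applications.

\section{Preliminaries}\label{sect:prelims}

\subsection{Strongly regular graphs}

A $(v,k,\lambda,\mu)$-SRG is a $k$-regular graph on $v$ vertices whose adjacency matrix $A$ satisfies $A^2=kI+\lambda A+\mu(J-I-A)$, where $J$ is the all-ones matrix. Factoring this equation, and then applying it to the all-ones vector, gives
\begin{equation}\label{eq:srg}
(A-\theta_1I)(A-\theta_2I)=\mu J,\qquad (k-\theta_1)(k-\theta_2)=\mu v.
\end{equation}

We keep the standing assumptions of \cite{ns} that $0<\mu<k$ and that $\sqrt\Delta$ is an integer, so $\theta_1$ and $\theta_2$ are integers. (If $\sqrt\Delta$ is irrational, then the graph is a conference graph \cite[Section 10.3]{gr} and $\Delta=v$, so no prime divides $v$ without dividing $\Delta$.) Throughout, $\{\alpha,\beta\}=\{1,2\}$.

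\begin{defn}\label{def:pi}
Let $\Pi_\alpha$ be the set of primes that divide $v$ and $k-\theta_\alpha$ but not $\sqrt\Delta$. Let $\pi_\alpha$ be the largest divisor of $v$ whose prime factors all lie in $\Pi_\alpha$.
\end{defn}

The integers $k-\theta_1$ and $k-\theta_2$ have product $\mu v$ and differ by $\sqrt\Delta$. Hence each prime that divides $v$ but not $\sqrt\Delta$ lies in exactly one of $\Pi_1$ and $\Pi_2$. For the same reason, our notation agrees with \cite[Definition 3.10]{ns}.

We write $M(x,y)$ for the $(x,y)$-entry of a matrix $M$. Thus $\Phi(a)=\sum_x A(x,ax)$ for an automorphism $a$.

\subsection{Partial difference sets}

From now on, $D$ denotes a regular $(v,k,\lambda,\mu)$-PDS in $G$. In the graph $\Cay(G,D)$, vertices $x,y\in G$ are adjacent when $x^{-1}y\in D$. The common neighbors $xd=ye$ of $x$ and $y$ correspond to the solutions of $de^{-1}=x^{-1}y$ with $d,e\in D$, so this graph is a $(v,k,\lambda,\mu)$-SRG. Left multiplication by $a\in G$ is an automorphism, each of its cycles has length equal to the order of $a$, and
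\begin{equation}\label{eq:phi}
\Phi(a)=|\{x\in G: x^{-1}ax\in D\}|=|C_G(a)|\,|a^G\cap D|.
\end{equation}
For a function $f$ on $G$ and a subset $S\subseteq G$, we put $f(S)=\sum_{s\in S}f(s)$.

\section{The counting approach}\label{sect:count}

\subsection{A congruence for weighted walks}\label{subsec:any}

The following lemma makes no use of strong regularity.

\begin{lem}\label{lem:walks}
Let $p$ be a prime, and let $a$ be a permutation of a finite set $V$ whose cycle lengths are all divisible by $p$. Let $B$ be an integer matrix indexed by $V$ with $B(ax,ay)=B(x,y)$ for all $x,y\in V$. If $n$ is a power of $p$, then $n$ divides $\sum_{x\in V}B^n(x,ax)$.
\end{lem}

\begin{proof}
Let $X$ be the set of sequences $(x_i)_{i\in\Z}$ in $V$ such that $x_{i+n}=ax_i$ for all $i$. The terms $x_0,\dots,x_{n-1}$ may be chosen freely and determine the rest, so $X$ is finite and
\[
\sum_{x\in V}B^n(x,ax)=\sum_{(x_i)\in X}B(x_0,x_1)B(x_1,x_2)\cdots B(x_{n-1},x_n).
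\]
The shift $(x_i)\mapsto(x_{i+1})$ permutes $X$. It preserves the product on the right, because $B(x_n,x_{n+1})=B(x_0,x_1)$. It therefore suffices to show that $n$ divides the length of every orbit of the shift.

Let $(x_i)$ lie in an orbit of length $\ell$, so that $x_{i+\ell}=x_i$ for all $i$, and write $\lcm(\ell,n)=jn$. Then $a^jx_0=x_{jn}=x_0$, so $p$ divides $j$. Thus the prime power $pn$ divides $\lcm(\ell,n)$. As it does not divide $n$, it divides $\ell$.
\end{proof}

\subsection{The value of $\Phi$ when a prime divides $v$ but not $\sqrt\Delta$}\label{subsec:prime}

Compare the next result to \cite[Theorem 3.12]{ns} and \cite[Proposition 4.4]{ishida}.

\begin{thm}\label{thm:phi}
Let $a$ be an automorphism of a $(v,k,\lambda,\mu)$-SRG, and let $p\in\Pi_\alpha$. If every cycle of $a$ on the vertices has length divisible by $p$, then $\Phi(a)=k-\theta_\alpha$.
\end{thm}

\begin{proof}
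Put
\[
B=A-\theta_\alpha I,\qquad c=k-\theta_\alpha,\qquad \delta=\theta_\beta-\theta_\alpha,\qquad t_n=\sum_xB^n(x,ax).
\]
Then $p$ divides $c$ but not $\delta$. We have $BJ=cJ$, and \eqref{eq:srg} reads $B^2=\delta B+\mu J$ and $\mu v=c(c-\delta)$. Hence $B^{n+1}=\delta B^n+\mu c^{n-1}J$ for $n\ge1$. Summing the $v$ entries in positions $(x,ax)$ gives $t_{n+1}=\delta t_n+c^n(c-\delta)$, that is,
\[
t_{n+1}-c^{n+1}=\delta\,(t_n-c^n).
\]
Since $a$ fixes no vertex, $t_1=\Phi(a)$, and so
\[
t_n-c^n=\delta^{\,n-1}\bigl(\Phi(a)-c\bigr)\qquad(n\ge1).
\]
Take $n=p^m$. Then $p^m$ divides $t_n$ by Lemma \ref{lem:walks}, and it divides $c^n$ because $n\ge m$. As $p$ does not divide $\delta$, it follows that $p^m$ divides $\Phi(a)-c$. This holds for every $m$, so $\Phi(a)=c$.
\end{proof}

\begin{cor}\label{cor:class}
Let $G$ contain a regular $(v,k,\lambda,\mu)$-PDS $D$. If the order of $a\in G$ is divisible by a prime in $\Pi_\alpha$, then
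\[
|C_G(a)|\,|a^G\cap D|=k-\theta_\alpha.
\]
In particular, no element of $G$ has order divisible both by a prime in $\Pi_1$ and by a prime in $\Pi_2$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:phi} to $\Cay(G,D)$ and use \eqref{eq:phi}. The last assertion holds because $\theta_1\neq\theta_2$.
\end{proof}

\begin{rem}\label{rem:projective}
In the notation of the proof of Theorem \ref{thm:phi}, the projection onto the $\theta_\beta$-eigenspace is $\delta^{-1}\bigl(B-\frac{\mu}{c-\delta}J\bigr)$, whose denominators are prime to $p$. For a Cayley graph, its image is therefore a projective module for the $p$-adic group ring, and the character of this module at $a\ne1$ is $(\Phi(a)-c)/\delta$. So Corollary \ref{cor:class} reflects the classical theorem that projective characters vanish on elements of order divisible by $p$ \cite[Chapter 16]{serre}. For irreducible characters of defect zero, Leitz \cite{leitz} gave an elementary proof of that vanishing. Neither result is used in this paper.
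\end{rem}

\subsection{Abelian quotients of order coprime to $\sqrt\Delta$}\label{subsec:normal}

We now obtain the main result of Nelson and Swartz. Parts (i), (ii), and (iii) below are, respectively, Theorem 3.12, Theorems 3.16 and 3.17, and Corollary 3.9 of \cite{ns}. Part (iv), with $H=\langle\xi\rangle$, is their Theorem 3.8; see Remark \ref{rem:exceptions}.

\begin{thm}\label{thm:main}
Let $G$ contain a regular $(v,k,\lambda,\mu)$-PDS $D$. Let $H$ be a nontrivial group of linear characters of $G$ with $\gcd(|H|,\sqrt\Delta)=1$, and put $N=\bigcap_{\xi\in H}\ker\xi$. Then all prime divisors of $|H|$ lie in the same set $\Pi_\alpha$, and the following hold.
\begin{itemize}
\item[(i)] If $a\notin N$, then $|C_G(a)|\,|a^G\cap D|=k-\theta_\alpha$.
\item[(ii)] If $a\notin N$, then $|Na\cap D|=(k-\theta_\alpha)/|H|$. Moreover, $|N\cap D|=(k-\theta_\alpha)/|H|+\theta_\alpha$.
\item[(iii)] If $\xi\in H$ is nonprincipal, then $\xi(D)=\theta_\alpha$.
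\item[(iv)] If $\xi\in H$ and $\chi\in\Irr(G)\setminus\{1_G,\overline\xi\}$, then $\xi\chi(D)=\chi(D)$.
\end{itemize}
\end{thm}

\begin{proof}
The group $G/N$ is abelian of order $|H|$, so it has an element whose order is divisible by every prime divisor of $|H|$. A preimage in $G$ has the same property. By Corollary \ref{cor:class}, these primes lie in a single set $\Pi_\alpha$. One of them divides the order of any $a\notin N$, so the same corollary gives (i).

Now let $f$ be a class function on $G$ that vanishes on $N$. By \eqref{eq:phi} and (i),
\begin{equation}\label{eq:average}
v\,f(D)=\sum_{x\in G}\sum_{d\in D}f(xdx^{-1})=\sum_{g\in G}\Phi(g)f(g)=(k-\theta_\alpha)\,f(G).
\end{equation}
The remaining parts come from three choices of $f$.

For (ii), let $f$ be the indicator function of $Na$, which is a class function since $G/N$ is abelian. Then $f(G)=v/|H|$, and \eqref{eq:average} gives $|Na\cap D|$. Subtracting the contributions of the $|H|-1$ nontrivial cosets from $k$ gives $|N\cap D|$.

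For (iii), let $f=1_G-\xi$. Then $f(G)=v$, so $k-\xi(D)=k-\theta_\alpha$.

For (iv), let $f=\chi-\xi\chi$. Since $\chi$ is orthogonal to both $1_G$ and $\overline\xi$, we have $f(G)=0$, and so $f(D)=0$.
\end{proof}

\begin{rem}\label{rem:exceptions}
The printed statement of \cite[Theorem 3.8]{ns} does not exclude $\chi=1_G$ or $\chi=\overline\xi$, but its proof requires $\chi$ and $\xi\chi$ to be nonprincipal. The exclusion is necessary when $\xi\neq1_G$. In those two cases, (iii) shows that $\chi(D)$ and $\xi\chi(D)$ equal $k$ and $\theta_\alpha$ in some order, and $k\neq\theta_\alpha$ by \eqref{eq:srg}. Thus Theorem \ref{thm:main} settles every $\chi\in\Irr(G)$.
\end{rem}

The one remaining theorem of \cite[Section 3]{ns} is Theorem 3.14. The congruence in it is proved there for solvable groups, using Hall subgroups. The Frattini argument gives it for all groups.

\begin{thm}\label{thm:sylow}
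Let $G$ contain a regular $(v,k,\lambda,\mu)$-PDS. Suppose that $p\in\Pi_\alpha$ divides $|G:G'|$, and let $P$ be a Sylow $p$-subgroup of $G$. Then
\[
\pi_\beta\equiv1\pmod p\qquad\text{and}\qquad\gcd(|N_G(P)|,\pi_\beta)=1.
\]
\end{thm}

\begin{proof}
Choose a normal subgroup $M$ of index $p$ in $G$, and let $K$ be either $G$ or $N_G(P)$. Since $P\le K$, we have $|K:K\cap M|=p$. Let $q\in\Pi_\beta$, and let $Q$ be a Sylow $q$-subgroup of $K$. Then $Q\le K\cap M$, so $K=(K\cap M)N_K(Q)$ by the Frattini argument. Hence $p$ divides $|N_K(Q)|$, and some $a\in K$ of order $p$ normalizes $Q$. By the last assertion of Corollary \ref{cor:class}, $a$ commutes with no nonidentity element of $Q$.

Suppose that $K=G$. Conjugation by $a$ splits $Q\setminus\{1\}$ into cycles of length $p$, so $|Q|\equiv1\pmod p$. Multiplying over $q\in\Pi_\beta$ gives the congruence.

Suppose that $K=N_G(P)$. Then $P$ is the only Sylow $p$-subgroup of $K$, so $a\in P$ and $[a,Q]\le P\cap Q=1$. Therefore $Q=1$, and $q$ does not divide $|N_G(P)|$.
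\end{proof}

\subsection{Two applications}\label{subsec:apps}

We first recover the theorem of Ott \cite{ott} from which the method of \cite{ns} arose.

\begin{prop}
If $s\ge2$ is even, then there is no regular PDS with parameters
\[
\bigl((s+1)(s^2+1),\ s(s+1),\ s-1,\ s+1\bigr).
\]
Hence no group of automorphisms acts regularly on the points of a generalized quadrangle of order $(s,s)$.
\end{prop}

\begin{proof}
Here $\sqrt\Delta=2s$ is coprime to $v$, while $k-\theta_1=s^2+1$ and $k-\theta_2=(s+1)^2$. Thus $\pi_1=s^2+1$ and $\pi_2=s+1$. A group $G$ containing such a PDS has odd order, so it is solvable \cite{ft}, and some prime $p$ divides $|G:G'|$. By Theorem \ref{thm:sylow}, $p$ divides $\pi_1-1=s^2$ or $\pi_2-1=s$. This is impossible, since $p$ divides $v$. The last assertion follows because the collinearity graph of the quadrangle is an SRG with these parameters.
\end{proof}

The next parameter set is listed in \cite[Appendix C]{ns} among those that were too expensive to compute. It can be handled directly, because Corollary \ref{cor:class} also applies to elements of $G'$.

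\begin{prop}
No group contains a regular $(495,190,85,65)$-PDS.
\end{prop}

\begin{proof}
Suppose that $G$ does, and let $a\in G$ have order $11$. We have $\sqrt\Delta=30$ and $k-\theta_1=165$, so $11\in\Pi_1$. By Corollary \ref{cor:class}, $|C_G(a)|$ divides $165$, and so $3$ divides $|G:C_G(a)|$. Since $\langle a\rangle$ has exactly $10$ automorphisms, it is not normal in $G$.

By Sylow's theorem, $G$ then has $45$ Sylow $11$-subgroups. Each is its own normalizer, and only $45$ elements of $G$ have order different from $11$. The number of Sylow $5$-subgroups is $1$ or $11$. If it is $11$, then these subgroups use up all $45$ elements and leave none of order $3$. If it is $1$, then $a$ centralizes the normal subgroup of order $5$, so $\langle a\rangle$ is not its own normalizer. Both cases are impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{benson} C. T. Benson, \emph{On the structure of generalized quadrangles}, J. Algebra \textbf{15} (1970), 443--454.

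\bibitem{chvatal} V. Chv\'atal, \emph{Comparison of two techniques for proving nonexistence of strongly regular graphs}, arXiv:0906.5389.

\bibitem{dkw} S. De Winter, E. Kamischke, and Z. Wang, \emph{Automorphisms of strongly regular graphs}, arXiv:1411.3429.

\bibitem{ft} W. Feit and J. G. Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. \textbf{13} (1963), 775--1029.

\bibitem{formanek} E. Formanek, \emph{Idempotents in Noetherian group rings}, Canad. J. Math. \textbf{25} (1973), 366--369.

\bibitem{gr} C. Godsil and G. Royle, \emph{Algebraic Graph Theory}, Graduate Texts in Mathematics 207, Springer, 2001.

\bibitem{ishida} Y. Ishida, \emph{No involutions in the missing Moore graph}, arXiv:2606.29183.

\bibitem{leitz} M. Leitz, \emph{Elementary proof of Brauer's and Nesbitt's theorem on zeros of characters of finite groups}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3149--3152.

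\bibitem{ma} S. L. Ma, \emph{A survey of partial difference sets}, Des. Codes Cryptogr. \textbf{4} (1994), 221--261.

\bibitem{ns} S. R. Nelson and E. Swartz, \emph{Character theoretic techniques for nonabelian partial difference sets}, arXiv:2507.23039.

\bibitem{ott} U. Ott, work of 2023 on reversible difference sets and generalized quadrangles of even order, cited here through the account in \cite[Sections 1 and 3]{ns}.

\bibitem{serre} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem{steinlein} H. Steinlein, \emph{Fermat's little theorem and Gauss congruence: matrix versions and cyclic permutations}, Amer. Math. Monthly \textbf{124} (2017), 548--553.

\bibitem{st} E. Swartz and G. Tauscheck, \emph{Restrictions on parameters of partial difference sets in nonabelian groups}, arXiv:2006.00353.

\bibitem{yoshiara} S. Yoshiara, \emph{A generalized quadrangle with an automorphism group acting regularly on the points}, European J. Combin. \textbf{28} (2007), 653--664.

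\end{thebibliography}

\end{document}
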